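\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bC}{{\mathbf{C}}}
\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\bF}{{\mathbf{F}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\ecl}{\overline{ecl}}

\begin{document}

\title[A short proof of the Bessenrodt--Yang bounds]{A short proof of the bounds on $p$-parts of Brauer character degrees and $p$-regular class sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $p^n$ be the largest $p$-part of an irreducible $p$-Brauer degree of $G$, or of the size of a $p$-regular class of $G$. Bessenrodt and Yang proved that $|G:O_p(G)|_p\le p^{kn}$ with explicit constants $k$. We give a short proof, with smaller constants, that needs no case analysis of primitive linear groups or primitive permutation groups.
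\end{abstract}

\maketitle

\section{Introduction}

The powers of a prime $p$ that divide the character degrees of a finite group $G$ measure how far a Sylow $p$-subgroup is from being normal. For ordinary characters the starting point is the It\^o--Michler theorem. It was made quantitative by Moret\'o and Wolf \cite{MW} for solvable groups and by Yang and Qian \cite{YQ} in general.

In the modular setting, write $p^{\bar e_p(G)}$ for the largest $p$-part of the degree of an irreducible $p$-Brauer character of $G$. By work of Michler \cite{Michler}, $\bar e_p(G)=0$ exactly when $G$ has a normal Sylow $p$-subgroup. Bessenrodt and Yang \cite{BY} proved the following quantitative form, with the constants $6.5$, $20$ and $24$ in place of ours.

\begin{thmA}
For every finite group $G$ we have $\log_p|G:O_p(G)|_p\le k\,\bar e_p(G)$, where
\begin{enumerate}
\item $k=6$ if $p\ge5$;
\item $k=17$ if $p=3$;
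\item $k=19$ if $p=2$.
\end{enumerate}
\end{thmA}

They also proved the counterpart for conjugacy classes, with the constants $6.5$, $19$ and $17$. Write $p^{\ecl_p(G)}$ for the largest $p$-part of the size of a class of $p$-regular elements of $G$.

\begin{thmB}
For every finite group $G$ we have $\log_p|G:O_p(G)|_p\le k\,\ecl_p(G)$, where
\begin{enumerate}
\item $k=6$ if $p\ge5$;
\item $k=9$ if $p=3$;
\item $k=11$ if $p=2$.
\end{enumerate}
\end{thmB}

The proof in \cite{BY} rests on two theorems of Yang \cite{Y1,Y2}, which require a detailed study of the orbits of quasi-primitive solvable linear groups. It also uses the classification by Gluck \cite{Gluck} and Seress \cite{Seress} of the primitive groups with no regular orbit on the power set. We use none of these results.

A Hall--Higman argument reduces the $p$-solvable case to a coprime problem. A $p$-group $P$ acts faithfully on a $p'$-group $K$, and $|P|$ is to be bounded by a power of the largest size $b$ of a $P$-orbit on $\Irr(K)$. Moret\'o \cite{Moreto} proved $|P|\le b^{19}$ for solvable $K$ and applied this to Brauer degrees. Recently Keller \cite{K1,K2} obtained the sharp bound $|P|\le b^2$ for all $K$, by a long analysis of quasi-primitive groups that includes computer calculations. We do not use these results either. The bound $|P|\le b^3$ (or $b^4$ when $p=3$) is enough, and it has a short proof.

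The new point is that we do not need a vector whose stabilizer has a small Sylow $p$-subgroup. It suffices that the largest \emph{normal} $p$-subgroup of the stabilizer be small, since induction applied to the stabilizer accounts for the rest. This is much easier to arrange. We take a vector fixed by an $\ell$-subgroup that is as \emph{large} as possible, for a prime $\ell\ne p$, and apply Thompson's $A\times B$ lemma (Theorem~\ref{orbit}).

The passage from $p$-solvable groups to arbitrary groups follows \cite{BY}. As there, the classification of finite simple groups is needed. The facts we quote about simple groups are stated where they are used.

\section{Notation and preliminaries}

All groups and modules are finite. We use the following conventions.
\begin{enumerate}
\item We put $\kappa=2$ if $p\ne3$, and $\kappa=3$ if $p=3$.
\item The letter $e$ stands for either $\bar e_p$ or $\ecl_p$. Both are additive on direct products, and neither increases on passing to a normal subgroup or a quotient.
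\item If $M$ acts on a module $V$, then $M_v$ is the stabilizer of $v\in V$ and $M^V=M/\bC_M(V)$. The action is \emph{free} if $M_v=1$ for all $v\ne0$. A group of prime power order acting freely on $V\neq 0$ is cyclic or generalized quaternion.
\item $\bF(G)$ and $\bF^*(G)$ are the Fitting and generalized Fitting subgroups of $G$. A group with trivial center is identified with its group of inner automorphisms.
\end{enumerate}

Let a $p$-group $D$ act on a $p'$-group $Y$, and let $\ell$ be a prime. We use the following standard facts (see \cite{FGT}). Every $D$-invariant $\ell$-subgroup of $Y$ lies in a $D$-invariant Sylow $\ell$-subgroup, and all such Sylow subgroups are conjugate under $\bC_Y(D)$. If $D$ centralizes $\bF^*(Y)$, it centralizes $Y$. If $Y$ is an $\ell$-group and $D$ centralizes $R\,\bC_Y(R)$ for some $R\le Y$, then $D$ centralizes $Y$ (Thompson's lemma).

We begin with simple groups of order prime to $p$. These exist only for odd $p$.

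\begin{lemma}\label{field}
Let $S$ be a non-abelian simple $p'$-group such that $p$ divides $|\Aut(S)|$.
\begin{enumerate}
\item The Sylow $p$-subgroups of $\Aut(S)$ are cyclic. For some prime $\ell$, the group $S$ has an elementary abelian subgroup of order $\ell^3$, and no automorphism of order $p$ centralizes a Sylow $\ell$-subgroup of $S$.
\item If $g\in\Aut(S)$ has order $p$ and commutes with a $p'$-element $z\in\Aut(S)$, then $g$ moves some $S$-conjugacy class contained in $zS$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the structure of $\Aut(S)$ from \cite[Sections 2.5 and 7.1]{GLS}. The group $S$ is of Lie type over a field of order $\ell^f$ with $p\mid f$, and $\Aut(S)=S\hat T\Lambda$. Here $\hat T$ is the abelian $p'$-group of diagonal automorphisms. It contains the Cartan subgroup $T$ of $S$ and is normalized by the group $\Lambda$ of field and graph automorphisms. Also $\Lambda=\Lambda_p\times\Lambda_{p'}$, where $\Lambda_p$ is a cyclic group of field automorphisms.

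Thus an automorphism $g$ of order $p$ may be assumed to lie in $\Lambda_p$. It normalizes, and does not centralize, the standard Sylow $\ell$-subgroup. That subgroup contains an elementary abelian group of order $\ell^f$, and $f\ge p\ge3$. This proves (1).

For (2), we first find $h\in T$ fixed by $\Lambda_{p'}$ but not by $g$. Let $f_p=2j+1$ be the $p$-part of $f$, and choose $u$ in the field of order $\ell^{f_p}$ with $w=u^g/u\ne1$. Then $w^2\ne1$, as $p$ is odd. In Chevalley's notation, put $h=\prod_\alpha h_\alpha(u)$, where $\alpha$ runs over the simple roots of the underlying untwisted root system. Then $h^gh^{-1}=\prod_\alpha h_\alpha(w)$ acts as $w$ or $w^2$ on the root subgroup of a suitable end node, so $h^g\ne h$. This $h$ lies in $T$ and is fixed by $\Lambda_{p'}$, except possibly when the root system is $B_2$ or $F_4$ with $\ell=2$, or $G_2$ with $\ell=3$. In those cases replace $u$ by $u^{\ell^j}$ at the short roots. Then $h$ is fixed by the $f_p$-th power of the exceptional graph automorphism, which generates $\Lambda_{p'}$, and $h^g\ne h$ because the universal group has trivial center.

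The set $zS\cap\hat T\Lambda_{p'}$ is a $g$-invariant coset of a $p'$-group, so it contains an element fixed by $g$. Replacing $z$ by this element, we may assume that $z$ commutes with $h$. Put $C=\bC_S(g)$. If $g$ fixes every $S$-class in $zS$, then each of these classes, having $p'$-size, meets $zC$. So $zS$ is covered by the $|S:C|$ sets $(zC)^s$, where $s$ runs over a right transversal for $C$ in $S$. By counting, these sets are disjoint. But $z\in zC\cap(zC)^h$ and $h\notin C$, a contradiction.
\end{proof}

\begin{lemma}\label{coset}
Let $N$ be a direct product of non-abelian simple $p'$-groups, let $Q\le\Aut(N)$ be a $p$-group, and let $y\in\Aut(N)$ be a $p'$-element centralizing $Q$. Then $|Q|\le|x^{QN}|_p^2$ for some $x\in yN$.
\end{lemma}

\begin{proof}
Write $N=N_1\times\dots\times N_t$, where $\langle y\rangle$ is transitive on the simple factors of each $N_i$. Write $y=y_1\cdots y_t$ with $y_i\in\Aut(N_i)$. Then $Q$ permutes the pairs $(N_i,y_i)$.

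Fix $i$. Let $S$ be one of the $m$ simple factors of $N_i$, and let $z$ be the automorphism of $S$ induced by $y^m$. The group $Q_i=\bN_Q(N_i)$ commutes with $y$, and $p\nmid m$. Hence $Q_i$ normalizes $S$, and $\bC_{Q_i}(S)$ centralizes $N_i$. We claim that there is a class $(zs)^S\ne z^S$, with $s\in S$, whose stabilizer in $Q_i$ is $\bC_{Q_i}(S)$. If $Q_i$ acts nontrivially on $S$, it induces a cyclic group and Lemma~\ref{field}(2) gives such a class. Otherwise we only need $z^S\ne zS$. This holds because a group with a fixed-point-free automorphism is solvable \cite{Rowley}.

Put $x_i=y_is$, so that $x_i^m$ induces $zs$ on $S$. Then $x_i$ is not $N_i$-conjugate to $y_i$, and an element of $Q_i$ fixing the class $x_i^{N_i}$ centralizes $N_i$.

As $p$ is odd, some subset $\Delta$ of $\{1,\dots,t\}$ has trivial stabilizer in the permutation group induced by $Q$. (It suffices to check this well-known fact for iterated wreath products of $C_p$. Given such a subset for $X$, use it in one block of $X\wr C_p$, and use its complement, which has a different size, in the others.) Put
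\[
x=\prod_{i}x_i,\qquad x'=\prod_{i\in\Delta}x_i\prod_{i\notin\Delta}y_i .
\]
An element of $Q$ fixing the $N$-class of $x'$ stabilizes $\Delta$, and so normalizes every $N_i$. If it also fixes the $N$-class of $x$, it is trivial. So one of these two classes has a $Q$-orbit of size at least $|Q|^{1/2}$.
\end{proof}

The next result is our replacement for the orbit theorems used in \cite{BY}. The spare factor $p$, and its use in Step~1, are modelled on Isaacs' theorem on orbits of $p$-groups \cite{Large}. The divisibility property of finite fields used in Step~4 also appears in \cite{K1}.

\begin{theorem}\label{orbit}
Let $M$ be a $p$-nilpotent group and let $V$ be an $M$-module over a prime field of characteristic different from $p$. If $O_p(M)$ acts nontrivially on $V$, then there is $v\in V$ with
\[
p\,\bigl|O_p(M_v)^V\bigr|\le|M:M_v|_p^{\kappa}.
\]
\end{theorem}

\begin{proof}
Such a vector is necessarily nonzero. We use induction on $\dim V$. Since $O_p(M_v)^V\le O_p((M^V)_v)$, we may assume that $M$ is faithful. Put $Q=O_p(M)$ and $H=O_{p'}(M)$. As $H$ centralizes $Q$, every $M$-chief factor of $Q$ is central of order $p$.

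\medskip
\emph{Step 1. We may assume that every abelian normal $p$-subgroup of $M$ acts freely.}

We first prove the theorem when $V=V_1\oplus\dots\oplus V_t$, with $t\ge2$ nonzero summands, and the following two conditions hold:
\begin{itemize}
\item $M$ fixes every $V_i$, or $t=p$ and $M$ permutes the $V_i$ as a group of order $p$;
\item the kernel $M_0$ of this permutation action has $O_p(M_0)\ne1$.
\end{itemize}
Choose $v_i\in V_i$ and put $M_i=(M_{i-1})_{v_i}$, for $i=1,\dots,t$ in turn. If $O_p(M_{i-1})$ is trivial on $V_i$, take $v_i=0$. Otherwise take the vector given by induction for $M_{i-1}$ acting on $V_i$. The number $s$ of nonzero $v_i$ is at least $1$, since $O_p(M_0)\ne1$.

The group $C_i=\bC_{M_i}(V_{i+1}\oplus\dots\oplus V_t)$ is normal in both $M_t$ and $M_i$, so $O_p(M_t)\cap C_i\le O_p(M_i)$. The kernel of $C_i$ on $V_i$ is $C_{i-1}$, and $C_0=1$, $C_t=M_t$. Therefore
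\[
p^s|O_p(M_t)|\le p^s\prod_{i=1}^t\bigl|O_p(M_i)^{V_i}\bigr|\le|M_0:M_t|_p^\kappa .
\]
Let $v=\sum v_i$, so that $M_v\cap M_0=M_t$. If $M_v=M_t$, we are done. Otherwise $M_v$ permutes the $V_i$ transitively, which forces $s=p\ge2$. Now $|O_p(M_v)|\le p\,|O_p(M_t)|$ and $|M:M_v|=|M_0:M_t|$, so we are again done.

Let $A\ne1$ be an abelian normal $p$-subgroup of $M$, and let $Z\le A$ be normal in $M$ of order $p$. If $\bC_V(Z)\ne0$, the case just treated applies to $V=\bC_V(Z)\oplus[V,Z]$. So let $\bC_V(Z)=0$. If $A$ is cyclic, it then acts freely. If not, take $B\trianglelefteq M$ with $Z<B\le A$ and $B\cong C_p\times C_p$. Then $V$ is the direct sum of the fixed spaces of the $p$ complements to $Z$ in $B$. At least two of these spaces are nonzero, $B$ fixes each of them, and $M$ permutes them as a $p$-group. So the case just treated applies again.

\medskip
\emph{Step 2. Let $Y\le H$ be normal in $M$. Let $\ell$ be a prime such that every $p$-element of $M$ centralizing a Sylow $\ell$-subgroup of $Y$ centralizes $Y$. Then we may assume that the Sylow $\ell$-subgroups of $Y$ act freely.}

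Choose an $\ell$-subgroup $R\le Y$ maximal subject to $W=\bC_V(R)\ne0$. Suppose that $R\ne1$, so that $W<V$. Put $X=\bN_M(R)$ and $D=O_p(X)$; clearly $Q\le D$.

The normal subgroups $D$ and $\bN_Y(R)$ of $X$ have coprime orders, so they commute. By Thompson's lemma, $D$ centralizes a $D$-invariant Sylow $\ell$-subgroup of $Y$ containing $R$. Hence $D\le\bC_M(Y)\le X$. It follows that $D\trianglelefteq\bC_M(Y)\trianglelefteq M$, and so $D=Q$.

By Step~1, $\bZ(Q)$ acts freely, so $Q$ is faithful on $W$. Thus $O_p(\bC_X(W))=1$, and induction gives $0\ne v\in W$ with $p\,|O_p(X_v)|\le|X:X_v|_p^\kappa$. By its maximality, $R$ is a Sylow $\ell$-subgroup of $Y_v$. The Frattini argument gives $M_v=Y_vX_v$, whence $|X:X_v|_p\le|M:M_v|_p$. Finally $O_p(M_v)$ centralizes $Y_v\ge R$, so $O_p(M_v)\le O_p(X_v)$. Thus $v$ is as required.

\medskip
\emph{Step 3. We may assume that $\bF(H)$ acts freely and that every $p$-element of $M$ centralizing $\bF(H)$ lies in $Q$.}

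The first assertion follows from Step~2 with $Y=O_\ell(H)$ for each prime $\ell$.

Next let $Y\neq 1$ be the product of all components of $H$ with a given simple quotient $S$, so that $Y/\bZ(Y)\cong S^m$. If $p$ divides $|\Aut(S)|$, take $\ell$ from Lemma~\ref{field}(1). Otherwise let $\ell$ be an odd prime divisor of $|S|$. A $p$-element centralizing a Sylow $\ell$-subgroup of $Y$ normalizes each factor of $S^m$, and then centralizes it by the choice of $\ell$. As $Y$ is perfect, the element centralizes $Y$.

By Step~2, the Sylow $\ell$-subgroups of $S^m$ are therefore quotients of cyclic or generalized quaternion groups. This forces $p\nmid|\Aut(S)|$, and then $m=1$. So every $p$-element of $M$ centralizes every component of $H$. If it also centralizes $\bF(H)$, then it centralizes $\bF^*(H)$ and lies in $\bC_M(H)=\bZ(H)\times Q$.

\medskip
\emph{Step 4. Conclusion.}

Let $U$ be maximal among the abelian normal subgroups of $M$. It acts freely by Steps 1 and 3. Since the $M$-chief factors of $Q$ are central of order $p$, maximality gives $\bC_Q(U)\le U$; in particular $p$ divides $|U|$. The Sylow subgroups of $\bF(H)$ of odd order are cyclic, so they centralize $U$ and also lie in $U$.

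Let $v\ne0$. By Step~3, a $p$-element of $\bC_M(U)_v$ centralizing $O_2(H)$ lies in $\bC_Q(U)_v=1$. Now $O_2(H)$ is cyclic or generalized quaternion, and it is trivial if $p=2$. Its automorphism group is a $2$-group, except that $\Aut(Q_8)\cong\fS_4$. Hence
\begin{equation}\label{linearpart}
|\bC_M(U)_v|_p\le p^{\kappa-2}\qquad(v\ne0).
\end{equation}

Let $L$ be an irreducible $U$-submodule of $V$. We may identify $L$ with a finite field so that $U$ acts faithfully by multiplications. Then $\bN_M(L)$ acts by maps $x\mapsto ax^\sigma$, where $\sigma$ is a field automorphism, and $\sigma=1$ exactly for the elements centralizing $U$. For $0\ne v\in L$ the orbit $vU$ spans $L$, so $M_v\le\bN_M(L)$. Let $\Sigma_v$ be the Sylow $p$-subgroup of the group of automorphisms $\sigma$ arising from $M_v$.

Let $\omega$ generate $L^\times$. The Galois group of $L$ is cyclic, so one of $\Sigma_1$ and $\Sigma_\omega$ contains the other. Choose $v\in\{1,\omega\}$ giving the smaller one, say $\Sigma_v=\langle\sigma\rangle$. Then $\bN_M(L)$ induces both $x\mapsto x^\sigma$ and $x\mapsto\omega(x/\omega)^\sigma$. It therefore induces multiplication by $\omega/\omega^\sigma$.

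If $\sigma$ has order $d$ and its fixed field has order $q$, this scalar has order $(q^d-1)/(q-1)$. That number is divisible by $d$, because $d$ is a power of $p$ and $q\equiv q^d\equiv1\pmod p$. Scalars act freely on $L$, so $d$ divides $|\bN_M(L):M_v|$ and hence $|M:M_v|$. Likewise $p$ divides $|M:M_v|$, because $U$ acts freely. With \eqref{linearpart} we obtain
\[
p\,|M_v|_p\le p^{\kappa-1}d\le|M:M_v|_p^\kappa.\qedhere
\]
\end{proof}

\section{On $p$-parts of Brauer character degrees}

Up to Lemma~\ref{reduction}, the results of this section hold for both meanings of $e$.

\subsection{The $p$-nilpotent case}

Let $G=K\rtimes P$, with $K$ a $p'$-group and $P$ a $p$-group. The $p$-parts of the $p$-regular class sizes of $G$ are the sizes of the $P$-orbits on the classes of $K$. By Green's theorem \cite[Theorem 8.11]{Navarro}, the $p$-parts of the irreducible Brauer degrees of $G$ are the sizes of the $P$-orbits on $\Irr(K)$. These two actions of $P$ are permutation isomorphic \cite[Theorem 13.24]{CT}. Thus $\bar e_p(G)=\ecl_p(G)$ for $p$-nilpotent $G$, and we may use whichever description is convenient.

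\begin{theorem}\label{nilpotent}
If $G$ is $p$-nilpotent, then $\log_p|G:O_p(G)|_p\le(\kappa+1)\,e(G)$.
\end{theorem}

\begin{proof}
We use induction on $|G|$, and may assume that $O_p(G)=1\ne G$. Let $N$ be a minimal normal subgroup of $G$; it is a $p'$-group. Write $O_p(G/N)=QN/N$ with $Q$ a $p$-group. Then $\bC_Q(N)=O_p(QN)=1$. If $Q=1$, we apply induction to $G/N$. So let $Q\ne1$.

Suppose that $N$ is abelian. Then $\bC_N(Q)=N\cap\bZ(QN)$ is normal in $G$ and proper in $N$, so it is trivial. By the Frattini argument, $M=\bN_G(Q)$ is a complement to $N$. The group $O_p(M)=Q$ is faithful on $V=\Irr(N)$, so $O_p(\bC_M(V))=1$. Theorem~\ref{orbit} gives $\lambda\in V$ with $|O_p(M_\lambda)|\le|M:M_\lambda|_p^\kappa$.

By induction there is $\varphi\in\IBr_p(M_\lambda)$ with $|M_\lambda:O_p(M_\lambda)|_p\le\varphi(1)_p^{\kappa+1}$. The linear character $\lambda$ has an extension $\hat\lambda$ to its inertia group $N\rtimes M_\lambda$. By the Clifford correspondence $\chi=(\hat\lambda\varphi)^G$ is an irreducible Brauer character, and
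\[
|G|_p=|M:M_\lambda|_p\,|O_p(M_\lambda)|\,|M_\lambda:O_p(M_\lambda)|_p
\le\bigl(|M:M_\lambda|_p\,\varphi(1)_p\bigr)^{\kappa+1}=\chi(1)_p^{\kappa+1}.
\]

Suppose that $N$ is non-abelian. By induction there is a $p$-regular element $yN$ of $G/N$ whose centralizer $J/N$ satisfies $|G:QN|_p\le|G:J|_p^{\kappa+1}$. As $G/N$ is $p$-nilpotent, $QN\le J$. The coset $yN$ has $p'$-size, so we may choose $y$ to centralize $Q$. Lemma~\ref{coset}, applied to the automorphisms of $N$ induced by $y$ and $Q$, gives $x\in yN$ with $|Q|\le|x^{QN}|_p^2$. This $x$ is $p$-regular, and $\bC_G(x)\le J$. Also $|x^{QN}|$ divides $|x^J|$, since $QN\trianglelefteq J$. Hence
\[
|G|_p\le\bigl(|G:J|_p\,|x^J|_p\bigr)^{\kappa+1}=|x^G|_p^{\kappa+1}.\qedhere
\]
\end{proof}

\subsection{The $p$-solvable case}

The next bound is known; see Wolf \cite{Wolf} for sharper forms. We include a proof by the classical argument of Blichfeldt and Schur.

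\begin{lemma}\label{schur}
If $X\le\mathrm{GL}(d,p)$ is $p$-solvable and $O_p(X)=1$, then $\log_p|X|_p\le dp/(p-1)^2$.
\end{lemma}

\begin{proof}
Every irreducible Brauer character of a $p$-solvable group lifts to an ordinary character with values in a field generated by $p'$-roots of unity \cite{Lift}. So the Brauer character of the natural module lifts to a character $\chi$ of degree $d$ that is rational on a Sylow $p$-subgroup $P$. The kernel of $\chi$ contains no nontrivial $p$-regular element, so it lies in $O_p(X)=1$.

Put $m=\lfloor d/(p-1)\rfloor$ and let $1\ne g\in P$. The eigenvalues of $g$ fall into complete sets of primitive $p^i$-th roots of unity. Such a set has sum $-1$ if $i=1$, and sum $0$ if $i\ge2$. Hence $\chi(g)=d-pj$ with $1\le j\le m$. The generalized character $\prod_{j=1}^m(\chi-d+pj)$ therefore vanishes on $P\setminus\{1\}$, and so $|P|$ divides its degree $p^mm!$. This gives $\log_p|P|\le m+m/(p-1)\le dp/(p-1)^2$.
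\end{proof}

Put $c_p=(\kappa+1)\bigl(1+p/(p-1)^2\bigr)$. Thus $c_2=9$, $c_3=7$, and $c_p<4$ for $p\ge5$.

\begin{theorem}\label{psolvable}
If $G$ is $p$-solvable, then $\log_p|G:O_p(G)|_p\le c_p\,e(G)$.
\end{theorem}

\begin{proof}
We may assume that $O_p(G)=1$. Let $N=O_{p',p}(G)$ and $|N|_p=p^a$. Theorem~\ref{nilpotent} gives $a\le(\kappa+1)e(G)$. We have $O_p(G/N)=1$, and $G/N$ acts faithfully on the Frattini quotient of $N/O_{p'}(G)$ by \cite[Lemma 1.2.5]{HH}. So Lemma~\ref{schur} gives $\log_p|G/N|_p\le ap/(p-1)^2$.
\end{proof}

\subsection{The general case}

\begin{lemma}\label{reduction}
Let $\mu>0$. Suppose that $p\,|\Aut(S)|_p\le p^{\mu e(S)}$ for every non-abelian simple group $S$ of order divisible by $p$. Then $\log_p|G:O_p(G)|_p\le(c_p+\mu)\,e(G)$ for every group $G$.
\end{lemma}

\begin{proof}
Let $R$ be the largest $p$-solvable normal subgroup of $G$. By Theorem~\ref{psolvable}, $\log_p|R:O_p(G)|_p\le c_p\,e(G)$. The socle $N=S_1\times\dots\times S_t$ of $G/R$ is a product of non-abelian simple groups of order divisible by $p$, and $G/R$ embeds in $\Aut(N)$. Since $(t!)_p\le p^t$, we get
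\[
|G/R|_p\le\prod_{i=1}^t p\,|\Aut(S_i)|_p\le p^{\mu e(N)}\le p^{\mu e(G)}.\qedhere
\]
\end{proof}

We quote two facts about a non-abelian simple group $S$ of order divisible by $p$.
\begin{itemize}
\item[(S1)] We have $|\Out(S)|_p<|S|_p$, and hence $p\,|\Aut(S)|_p\le|S|_p^2$. See \cite{Gagola} or \cite[Lemma 3.1]{LNTT}.
\item[(S2)] By \cite{Michler,Willems,GO}, $S$ has a $p$-block of defect zero, except possibly in the following cases:
\begin{itemize}
\item $p=2$, and $S$ is alternating or one of $M_{12}$, $M_{22}$, $M_{24}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_3$, $B$;
\item $p=3$, and $S$ is alternating, $Suz$ or $Co_3$.
\end{itemize}
\end{itemize}
Crude estimates suffice for the exceptions. Finer ones can be found in \cite{CCLT,TV,BY}.

\begin{lemma}\label{simplebrauer}
Let $S$ be a non-abelian simple group of order divisible by $p$. Then $p\,|\Aut(S)|_p\le p^{\mu\bar e_p(S)}$, where $\mu=2$ if $p\ge5$ and $\mu=10$ if $p\le3$.
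\end{lemma}

\begin{proof}
Let $|S|_p=p^a$. The irreducible Brauer degrees in a block of defect $d$ are divisible by $p^{a-d}$. By (S1), we need only treat the exceptions in (S2).

Let $S$ be one of the sporadic exceptions, so that $a\ge6$ and $|\Out(S)|\le2$. It suffices to show that $a+2\le10\,\bar e_p(S)$. Apart from $M_{22}$ and $M_{24}$, each of these groups has a $p$-block of defect at most $3$ (see \cite{Landrock} and the character tables in \cite{Atlas}), which is enough. The groups $M_{22}$ and $M_{24}$ have $a=7$ and $a=10$, and irreducible $2$-Brauer characters of degrees $10$ and $44$, respectively \cite{James}.

Let $S=\fA_n$ and $p=2$. The basic spin module of $\fS_n$ in characteristic $2$ is irreducible of dimension $2^{\lfloor(n-1)/2\rfloor}$ \cite{Benson}. So $\bar e_2(S)\ge\lfloor(n-3)/2\rfloor$. As $|\Out(S)|\le4$, it remains to note that $a+3\le n+1\le10\lfloor(n-3)/2\rfloor$ for $n\ge5$.

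Let $S=\fA_n$ and $p=3$. The partitions $(2j-1,2j-3,\dots,1)$, $(2j-1,2j-3,\dots,1,1)$ and $(4,2)$ are $3$-cores, of sizes $j^2$, $j^2+1$ and $6$. These sizes include the sequences
\[
4,16,64,\dots;\qquad 5,17,65,\dots;\qquad 6,9,36,144,\dots,
\]
one in each residue class modulo $3$. So there is a $3$-core of size $m\ge4$ with $m\equiv n\pmod3$ and $n/4<m\le n$. The corresponding block of $\fS_n$ has defect groups of order $((n-m)!)_3$ \cite[Section 6.2]{JK}. Hence $\bar e_3(S)=\bar e_3(\fS_n)\ge\lfloor m/3\rfloor\ge m/5>n/20$. Thus $a<n/2<10\,\bar e_3(S)$, and $|\Out(S)|_3=1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Lemmas \ref{reduction} and \ref{simplebrauer}. The constant $c_p+\mu$ is less than $6$ for $p\ge5$, equals $17$ for $p=3$, and equals $19$ for $p=2$.
\end{proof}

\section{On $p$-parts of $p$-regular class sizes}

Only the simple groups remain to be considered.

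\begin{lemma}\label{simpleclass}
Every non-abelian simple group $S$ of order divisible by $p$ has an element whose centralizer is a $p'$-group. Consequently $p^{\ecl_p(S)}=|S|_p$.
\end{lemma}

\begin{proof}
A defect group of a block is a Sylow $p$-subgroup of the centralizer of some $p$-regular element. So we need only treat the exceptions in (S2), where $p\le3$. In each of the ten sporadic groups listed there, an element of the largest prime order generates its own centralizer \cite{Atlas}.

In $\fA_n$, let $m$ be the odd member of $\{n-1,n\}$. An $m$-cycle has a centralizer of order $m$, so it will do unless $p=3$ divides $m$. In that case take an element of cycle type $(n-2,1,1)$ if $n$ is odd, and of type $(n-2,2)$ if $n$ is even. Its centralizer in $\fS_n$ has order $2(n-2)$, which is prime to $3$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma~\ref{simpleclass} and (S1), Lemma~\ref{reduction} applies to $e=\ecl_p$ with $\mu=2$. The constant $c_p+2$ is less than $6$ for $p\ge5$, equals $9$ for $p=3$, and equals $11$ for $p=2$.
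\end{proof}

\end{document}
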